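\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\UST}{\mathsf{UST}}
\DeclareMathOperator{\diam}{diam}

\title{The diameter of the uniform spanning tree by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Alon, Nachmias and Shalev that the uniform spanning tree of a connected simple $n$-vertex graph of linear minimal degree typically has diameter of order $\sqrt n$. The upper bound comes from double counting one local modification of spanning trees. It holds for every minimal degree $d$ and bounds the expected diameter by $36n/\sqrt d$, which is sharp up to the constant.
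\end{abstract}

\section{Introduction}\label{sec:intro}

Given a finite connected graph $G$, pick one of its spanning trees at random, all being equally likely. The result is the \defn{uniform spanning tree} $\UST(G)$. The purpose of this paper is to give a simple proof that, when $G$ has $n$ vertices and linear minimal degree, the length of the longest path in this tree, its \defn{diameter}, is of order $\sqrt n$.

For the complete graph the limit law of the diameter was found by Szekeres \cite{Sze83}. For regular expanders, Aldous \cite{Ald90} and Chung, Horn and Lu \cite{CHL12} determined its order up to logarithmic factors. Michaeli, Nachmias and Shalev \cite{MNS21} obtained the exact order $\sqrt n$ for a class of rapidly mixing graphs that includes these expanders. A dense graph may have bottlenecks and mix slowly. Alon, Nachmias and Shalev proved that the answer is nevertheless the same.

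\begin{theorem}[{\cite[Theorem 1.1]{ANS22}}]\label{thm:main}
Let $\eps,\delta\in(0,1)$. There is a constant $C=C(\delta,\eps)\in(1,\infty)$ for which every connected simple $n$-vertex graph $G$ with all degrees at least $\delta n$ satisfies
\[
\pr\left(C^{-1}\sqrt n\le \diam(\UST(G))\le C\sqrt n\right)\ge 1-\eps .
\]
\end{theorem}

The proof in \cite{ANS22}, the only earlier one we know of, has three stages. First $G$ is partitioned into boundedly many parts, each with a controlled spectral gap and few outgoing edges. Then loop-erased random walk estimates produce a long path of the tree inside each part. Finally, the rest of the tree is controlled by a height estimate from \cite{MNS21}, which rests on Hutchcroft's interlacement method \cite{Hut20}.

We replace all three stages by a single counting argument. Our upper bound needs only the definition of the $\UST$ and the Cauchy--Schwarz inequality, and our lower bound is a few lines from the Aldous--Broder algorithm. Neither argument requires the degrees to be linear, so we obtain the following more general statement.

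\begin{theorem}\label{thm:general}
Let $G$ be a connected simple graph on $n$ vertices with minimal degree $d\ge1$. Then
\begin{equation}\label{eq:upper}
\E\,\diam(\UST(G))\le \frac{36\,n}{\sqrt d},
\end{equation}
and for every $r>0$,
\begin{equation}\label{eq:lower}
\pr\big(\diam(\UST(G))<r\big)\le \frac{r^2}{d}.
\end{equation}
\end{theorem}

This yields Theorem~\ref{thm:main} with $C=37/(\eps\sqrt\delta)$.

\begin{remark}
The order $n/\sqrt d$ in \eqref{eq:upper} cannot be improved. Arrange $n/(d+1)$ cliques of size $d+1$ in a row and join consecutive cliques by single, pairwise disjoint edges. The $\UST$ consists of these edges and a $\UST$ of each clique. The expected tree distance between two given vertices of a clique is of order $\sqrt d$ \cite{MM70}, so the expected diameter is at least of order $n/\sqrt d$.
\end{remark}

\begin{remark}
Two later results treat related questions under different hypotheses. Archer and Shalev \cite{AS24} found the scaling limit of the $\UST$ for dense graphs converging to a connected graphon. Cai \cite{Cai26} proved a lower bound of order $\sqrt n$ on the mean distance in the $\UST$ of any transitive graph. Cai's tool is a quadratic inequality that bounds branching from above, whereas our Claim~\ref{cl:switch} bounds branching from below. Neither result is used here.
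\end{remark}

\subsection{Preliminaries}\label{subsec:prelim}

From now on $G=(V,E)$ is a connected simple graph on $n$ vertices with minimal degree $d\ge 1$. The letter $T$ stands for a spanning tree of $G$, and $\cT$ for the uniform one. We write $\deg(v)$ and $\deg_T(v)$ for the degrees of $v$ in $G$ and in $T$, and $N(v)$ for its set of neighbours in $G$. Paths do not repeat vertices, and the length of a path is its number of edges. We put $a^+=\max\{a,0\}$.

When $T$ is rooted at $v$, the \defn{parent} of a vertex $w\neq v$ is the next vertex on the path from $w$ to $v$, and $w$ is a \defn{child} of its parent. The parents determine $T$. Conversely, assigning a parent in $N(w)$ to each $w\ne v$ defines a spanning tree, provided that following parents from any vertex leads to $v$. A path is \defn{descending} if each of its steps goes from a vertex to one of its children. A path in $T$ whose first step goes to a child is necessarily descending.

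We use one classical theorem, and only for the lower bound.

\begin{theorem}[Aldous \cite{Ald90}, Broder \cite{Bro89}]\label{thm:AB}
Run a simple random walk $(X_t)_{t\ge0}$ on $G$ from any fixed vertex. For each vertex other than $X_0$, keep the edge along which the walk first reaches it. The kept edges form a spanning tree distributed as $\UST(G)$.
\end{theorem}

\subsection{Proof outline and organization}

Strip the leaves off the tree $h$ times and call what is left the $h$-core. The diameter is at most $2h$ plus the size of the core, so we want to show that the core shrinks quickly as $h$ grows. In each round the core loses its leaves, and it has many leaves if it has many branch points. A branch point can be created at a vertex $v$ by taking two core vertices adjacent to $v$ in $G$ and reattaching them, with their subtrees, to $v$. Counting these switchings shows that a core of size $k$ has on average at least of order $k^2/n$ branch points, up to an error term. The core therefore has size $O(n/h)$ for $h$ up to about $\sqrt d$, where the error term takes over. Bottlenecks play no role, since all we need is that many pairs of core vertices have common neighbours, and this follows from Cauchy--Schwarz.

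Several ingredients have precedents. The quadratic recursion is modelled on the one behind Kolmogorov's estimate for the survival probability of a critical branching process. Recursive height estimates for the $\UST$, obtained by other means, appear in \cite{Hut20,MNS21}. Switching is a standard counting method \cite{HM10}, and the move we use is known as subtree prune and regraft \cite{EW06}. Bitonti, Michel and Scott \cite{BMS26} reattach leaves of the $\UST$ to prove anticoncentration. They also count leaves by applying convexity to the sums $\sum_{w\in N(v)}1/\deg(w)$, which are the case $h=0$ of our quantities $x_v$ below.

We prove the recursion in Section~\ref{sec:core} and deduce both theorems in Section~\ref{sec:main}.

\section{Cores of spanning trees}\label{sec:core}

\begin{definition}
For an integer $h\ge0$, the \defn{$h$-core} $K_h(T)$ is the set of midpoints of paths of length $2h$ in $T$. We write $k_h=\E|K_h(\cT)|$.
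\end{definition}

Thus $V=K_0(T)\supseteq K_1(T)\supseteq\cdots$. All vertices of a path in $T$, except perhaps the first $h$ and the last $h$, lie in $K_h(T)$. Hence
\begin{equation}\label{eq:diam:core}
\diam(T)\le 2h+|K_h(T)|.
\end{equation}
In this section we prove the following recursion.

\begin{lemma}\label{lem:recursion}
For every $h\ge0$,
\[
k_h-k_{h+1}\ \ge\ \frac{k_h^2}{16n}-\frac{(h+1)k_h}{2d}.
\]
\end{lemma}

Fix $h$ for the rest of the section. Call a vertex of a rooted tree \defn{tall} if a descending path of length $h$ starts at it. Every $w\in K_h(T)$ is tall, whatever the root: at most one half of a path with midpoint $w$ begins with the step to the parent of $w$, and the other half is descending. Let $D_v(T)$ be the number of tall children of $v$ when $T$ is rooted at $v$.

\subsection{Branch points make the core shrink}

\begin{claim}\label{cl:branch}
Every spanning tree $T$ satisfies
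\[
\sum_{v\in V}\big(D_v(T)-2\big)^+\le 2\big(|K_h(T)|-|K_{h+1}(T)|\big).
\]
\end{claim}

\begin{proof}
We have $D_v(T)\ge2$ exactly when $v\in K_{h+1}(T)$. In that case each child counted by $D_v(T)$ is next to $v$ on a path of length $2h+2$ with midpoint $v$, and so lies in $K_h(T)$. Thus $v$ has degree at least $D_v(T)$ in the forest that $T$ induces on $K_h(T)$. The degrees in this forest add up to at most $2|K_h(T)|$, so
\[
\sum_{v\in K_{h+1}(T)}D_v(T)\le 2|K_h(T)|.
\]
Subtract $2|K_{h+1}(T)|$ from both sides.
\end{proof}

\subsection{Creating branch points by switching}

We measure the part of the core that is adjacent to $v$ in $G$ by
\[
x_v(T)=\sum_{w\in K_h(T)\cap N(v)}\frac1{\deg(w)}.
\]

\begin{claim}\label{cl:switch}
For every $v\in V$,
\[
\E\left[\frac{x_v(\cT)^2-4(h+1)x_v(\cT)/d}{\deg_{\cT}(v)+2}\right]\ \le\ 2\,\E\left[\big(D_v(\cT)-2\big)^+\right].
\]
\end{claim}

\begin{proof}
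Root all spanning trees at $v$. Let $T$ be one for which $S=K_h(T)\cap N(v)$ is nonempty. For each $w\in S$ fix a descending path $A_w$ of length $h$ starting at $w$. Since $v\notin S$, the tree has a vertex at distance at least $h+1$ from $v$. So we may also fix a descending path $A$ of length $h$ starting at some child $u$ of $v$. Each of these paths has $h+1$ vertices. For $w,z\in S$, call the ordered triple $(T,w,z)$ a \defn{switching} if
\begin{equation}\label{eq:conditions}
w\notin A,\qquad w\notin A_z,\qquad z\notin A,\qquad z\notin A_w,
\end{equation}
and give it the weight
\[
\frac{1}{\deg(w)\deg(z)\,(\deg_T(v)+2)}.
\]

The \defn{outcome} $T'$ of this switching is obtained from $T$ by making $v$ the parent of both $w$ and $z$ and keeping all other parents (possibly $T'=T$). It is a spanning tree of $G$, since $w,z\in N(v)$ and following parents still leads to $v$. By \eqref{eq:conditions}, the vertices $u,w,z$ are distinct and $A,A_w,A_z$ remain descending paths in $T'$. So $u,w,z$ are tall children of $v$ in $T'$, and
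\begin{equation}\label{eq:outcome}
3\le D_v(T')\le \deg_{T'}(v)\le\deg_T(v)+2.
\end{equation}
We estimate the total weight $W$ of all switchings in two ways.

First fix $T$. The sum of $1/(\deg(w)\deg(z))$ over all $(w,z)\in S\times S$ is $x_v(T)^2$. Each of the four conditions in \eqref{eq:conditions} forbids, for a given value of one coordinate, at most $h+1$ values of the other. The pairs violating it therefore contribute at most $(h+1)x_v(T)/d$ to this sum. Hence
\begin{equation}\label{eq:W:lower}
W\ \ge\ \sum_T\frac{x_v(T)^2-4(h+1)x_v(T)/d}{\deg_T(v)+2},
\end{equation}
where we may sum over all spanning trees, because those with $S$ empty contribute zero.

Now fix an outcome $T'$ and write $D=D_v(T')$. Since $w$ and $z$ are distinct tall children of $v$ in $T'$, there are at most $D(D-1)$ choices for $(w,z)$. Given these, $T$ is determined by the former parents of $w$ and $z$, for which there are at most $\deg(w)\deg(z)$ choices. By \eqref{eq:outcome}, each such switching has weight at most $1/(\deg(w)\deg(z)D)$. So the switchings with outcome $T'$ have total weight at most $D-1$, which is at most $2(D-2)$ because $D\ge3$. Hence
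\begin{equation}\label{eq:W:upper}
W\ \le\ 2\sum_{T'}\big(D_v(T')-2\big)^+,
\end{equation}
the sum again running over all spanning trees. Compare \eqref{eq:W:lower} with \eqref{eq:W:upper} and divide by the number of spanning trees of $G$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:recursion}}

\begin{proof}
Each vertex $w$ lies in $N(v)$ for exactly $\deg(w)$ vertices $v$, so $\sum_v x_v(T)=|K_h(T)|$. Also $\sum_v(\deg_T(v)+2)=4n-2$. By Cauchy--Schwarz,
\[
\sum_{v\in V}\frac{x_v(T)^2}{\deg_T(v)+2}\ \ge\ \frac{|K_h(T)|^2}{4n}.
\]
Sum Claim~\ref{cl:switch} over $v$. On the left use the last display for the positive term and $\deg_{\cT}(v)+2\ge2$ for the negative term, and on the right use Claim~\ref{cl:branch}. This gives
\[
\frac{\E\big[|K_h(\cT)|^2\big]}{4n}-\frac{2(h+1)k_h}{d}\ \le\ 4(k_h-k_{h+1}).
\]
The lemma follows since $\E\big[|K_h(\cT)|^2\big]\ge k_h^2$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

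\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $m=\lceil\sqrt d\,\rceil$, so that $\sqrt d\le m\le2\sqrt d$. We claim that $k_m\le32n/\sqrt d$. Suppose not. Then for $0\le h<m$ we have $k_h\ge k_{h+1}\ge k_m>32n/\sqrt d$, and so
\[
\frac{h+1}{2d}\le\frac1{\sqrt d}\le\frac{k_h}{32n}.
\]
Lemma~\ref{lem:recursion} now gives $k_h-k_{h+1}\ge k_h^2/(32n)$, whence
\[
\frac1{k_{h+1}}-\frac1{k_h}=\frac{k_h-k_{h+1}}{k_hk_{h+1}}\ge\frac1{32n}.
\]
Summing over $0\le h<m$ yields $k_m\le 32n/m\le32n/\sqrt d$, a contradiction. The claim, \eqref{eq:diam:core} and $d\le n$ give
\[
\E\,\diam(\cT)\le2m+k_m\le4\sqrt d+\frac{32n}{\sqrt d}\le\frac{36n}{\sqrt d},
\]
which is \eqref{eq:upper}.

For \eqref{eq:lower} we use a birthday argument, of a kind that goes back to Aldous \cite{Ald90}. Generate $\cT$ from a random walk as in Theorem~\ref{thm:AB}, and let $\ell=\lceil r\rceil$. If $X_0,\ldots,X_\ell$ are distinct, then they form a path in $\cT$ and $\diam(\cT)\ge r$. Given $X_0,\ldots,X_{t-1}$, the vertex $X_t$ is uniform among at least $d$ neighbours of $X_{t-1}$, of which at most $t-1$ have already been visited. Therefore
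\[
\pr\big(\diam(\cT)<r\big)\le\sum_{t=1}^{\ell}\frac{t-1}{d}\le\frac{(\ell-1)^2}{d}\le\frac{r^2}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=37/(\eps\sqrt\delta)$. Since $d\ge\delta n$, Markov's inequality and \eqref{eq:upper} give
\[
\pr\big(\diam(\cT)>C\sqrt n\big)\le\frac{36}{C\sqrt\delta}=\frac{36\eps}{37},
\]
while \eqref{eq:lower} gives
\[
\pr\big(\diam(\cT)<C^{-1}\sqrt n\big)\le\frac1{C^2\delta}\le\frac{\eps}{37}.
\]
The two probabilities add up to at most $\eps$.
\end{proof}

\end{document}
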